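\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator*{\E}{E}
\newcommand{\R}{\mathrm{R}}
\newcommand{\avgR}{\overline{\overline{\mathrm{R}}}{}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\success}{\mathrm{success}}
\newcommand{\LD}{\mathrm{LD}}
\newcommand{\one}{\mathbf{1}}

\title{Direct Product Theorems from a Price per Query}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the optimal direct product theorem of Ben-David and Blais (2025), which determines the randomized query complexity of computing $n$ copies of a Boolean function with success probability $\gamma^n$. The proof covers both bounds and every $\gamma\in(\frac12,1)$, with explicit constants.

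For the lower bound, we charge a fixed price for each query and subtract the total from the success probability. An induction on depth and a supporting line to a convex function then suffice, and the equivalence lemma for discounted score is no longer needed. For the upper bound, Markov's inequality and a majority vote replace distributional boosting and martingale concentration. The same induction also gives a short proof of the list-decoding direct product theorem.
\end{abstract}

\section{Introduction}

Given a possibly partial Boolean function $f\colon X\to\{0,1\}$ with $X\subseteq\{0,1\}^m$, write
\[
f^n(x^{(1)},\ldots,x^{(n)})=\big(f(x^{(1)}),\ldots,f(x^{(n)})\big).
\]
How many queries does it take to get all $n$ values right? Let $\R_\gamma(f)$ be the least number of queries, counted in the worst case, with which a randomized algorithm can compute $f$ with probability at least $\gamma$ on every input. Independent repetition gives $\R_{\gamma^n}(f^n)\le n\,\R_\gamma(f)$.

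Drucker~\cite{Dru12} proved that repetition is optimal up to a constant factor when $\gamma$ is bounded away from $\frac12$ and $1$. Blais and Brody~\cite{BB19} showed that for $\gamma\approx1-1/n$ the answer depends instead on the \emph{expected} cost of one copy. Ben-David and Blais~\cite{BB25} then found a single characterization for all $\gamma$. The purpose of this paper is to simplify its proof.

\subsection{The Optimal Direct Product Theorem}

For a distribution $\mu$ on $X$, let $\success^\mu(A)$ and $\cost^\mu(A)$ be the success probability and the expected number of queries of a randomized algorithm $A$ for $f$. Both are averaged over $x\sim\mu$ and the coins of $A$. The distributional and \emph{maximum distributional} complexities of $f$ are
\[
\avgR^\mu_\gamma(f)=\min_{A\,:\,\success^\mu(A)\ge\gamma}\cost^\mu(A)
\qquad\text{and}\qquad
\avgR_\gamma(f)=\sup_\mu\avgR^\mu_\gamma(f).
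\]
We prove the following explicit form of \cite[Theorem~1]{BB25}.

\begin{theorem}[Optimal Direct Product Theorem]\label{thm:dpt}
Let $f$ be a possibly partial Boolean function, let $\frac12<\gamma<1$, and put $\delta=\min\{2\gamma-1,1-\gamma\}$. For every $n\ge1$,
\[
\frac{n}{2\gamma}\cdot\avgR_\gamma(f)\;\le\;\R_{\gamma^n}(f^n)\;\le\;\Big(\frac{2n}{\gamma}+\frac{972}{\delta^2}\Big)\cdot\avgR_\gamma(f).
\]
In particular, $\R_{\gamma^n}(f^n)$ is always at least $\frac12 n\,\avgR_\gamma(f)$, and it is at most $5n\,\avgR_\gamma(f)$ when $n\ge972/\delta^2$.
\end{theorem}

\subsection{The List-Decoding Direct Product Theorem}

In the problem $\LD^n_\ell\circ f$, an algorithm outputs a set of $2^{n-\ell}$ strings in $\{0,1\}^n$, and it succeeds if $f^n(x)$ is among them. Write $\R(f)=\R_{2/3}(f)$. Our method also yields the second main result of~\cite{BB25}, where the constant $c$ can now be taken to be $\frac34$.

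\begin{theorem}[List-Decoding Direct Product Theorem]\label{thm:ld}
For every possibly partial Boolean function $f$, all integers $1\le\ell\le n$, and every $\gamma\in[\frac34,1)$,
\[
\R_{\gamma^\ell}(\LD^n_\ell\circ f)\ge\frac{\ln(2\gamma^2)}{20}\cdot\ell\,\R(f)=\Omega\big(\ell\,\R(f)\big).
\]
\end{theorem}

Its proof is confined to Section~\ref{sec:ld}, which plays no part in the proof of Theorem~\ref{thm:dpt}.

\subsection{Net Success}

Suppose that a correct answer earns $1$ and that each query has price $\lambda>0$. The best \emph{net success} available under $\mu$ is
\[
V_\lambda(\mu)=\max_A\big\{\success^\mu(A)-\lambda\,\cost^\mu(A)\big\}.
\]
The lower bound follows from two facts about this quantity. The first says that net success controls the success probability on many copies.

\begin{lemma}[Product Lemma]\label{lem:product}
Let $\lambda>0$ and let $\mu_1,\ldots,\mu_n$ be distributions on $X$. An algorithm that makes at most $q$ queries computes $f^n$ under $\mu_1\times\cdots\times\mu_n$ with probability at most
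\[
(1+2\lambda)^q\prod_{i=1}^nV_\lambda(\mu_i).
\]
\end{lemma}

The second says that, at a suitable price, the cheapest algorithm with success probability $\gamma$ has the best net success.

\begin{lemma}[Pricing Lemma]\label{lem:price}
Let $\frac12<\gamma<1$ and suppose that $C=\avgR^\mu_\gamma(f)$ is positive. Then there is a price $\lambda>0$ with $V_\lambda(\mu)\le\gamma-\lambda C$.
\end{lemma}

\paragraph{Earlier proofs.}
Ben-David and Blais work with the \emph{discounted score}, the maximum of $\E[\text{score}\cdot e^{-\alpha\cdot\text{cost}}]$. They first prove that it tensorizes, by an embedding argument. They then prove an equivalence lemma that converts it back to expected cost. This second step selects $\alpha$ by a topological argument, shows that optimal trees have geometrically decaying depth tails under a reweighted distribution, and uses the tail bound to reverse Jensen's inequality. Agarwal, Ben-David, and Blais~\cite{ABB26} extend both steps to other cost measures.

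The closest work to ours is that of Belov, Erkhov, and Osinenko~\cite[Lemma~3]{BEO26}. They give a short proof of the tensorization bound by showing that the discounted product of the optimal one-copy scores is a supermartingale. Tracking such a product along the computation goes back to Drucker~\cite{Dru12} and, for decision forests, to Nisan, Rudich, and Saks~\cite{NRS99}. Our proof of Lemma~\ref{lem:product} follows this pattern. A bound in terms of discounted score, however, still has to be converted to expected cost before it gives Theorem~\ref{thm:dpt}.

\paragraph{What changes.}
Net success is linear in the expected cost, so there is nothing to convert: Lemma~\ref{lem:price} just says that a convex function has a supporting line. Pricing observations in this way is classical in sequential analysis~\cite{WW48}. The apparent drawback is that an additive price does not tensorize exactly. Our main observation is that this does not matter for Boolean functions. Guessing always has net success at least $\frac12$, so an additive gain of $\lambda$ is a multiplicative gain of at most $1+2\lambda$.

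\subsection{Overview of the Other Proofs}

\paragraph{The upper bound.}
As in~\cite{BB25}, we fix a distribution by Yao's principle and solve the copies one after another. That paper first raises $\gamma$ by adapting Schapire's boosting algorithm~\cite{Sch90}, and then controls the total cost with the Azuma--Hoeffding inequality. (The algorithm in \cite[Theorem~2]{BEO26} is analyzed in terms of discounted score and loses a factor polynomial in $n$ in the success probability.) We simply truncate by Markov's inequality and give up a factor of $2$ in the success probability. We recover that factor by solving $O(1/\delta)$ of the copies slightly more accurately, using the one-copy case of the same truncation and a majority of three runs.

\paragraph{List decoding.}
The Cauchy--Schwarz inequality replaces the entropy estimates of~\cite{BB25}. Second moments are also used for the quantum version of this problem by Beame, Kornerup, and Whitmeyer~\cite{BKW26}. We need a hard distribution of the kind constructed in~\cite{BB23}, and we include a direct proof that one exists. It uses the exponential loss from boosting~\cite{SS99} and Wald's sequential test~\cite{Wal45}.

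\section{Definitions and Foundations}

We assume that $f$ is not constant, since otherwise all the complexities above vanish. A randomized algorithm is a distribution over decision trees with labelled leaves. Repeated queries can be skipped, so we may regard the set of trees as finite, and the optima over algorithms in the definitions above are attained. We write $\mu|_{x_j=a}$ for $\mu$ conditioned on $x_j=a$, and we ignore answers $a$ that have probability zero.

Apart from elementary probability and convexity, the only outside result we use is the minimax theorem for finite games. For Theorem~\ref{thm:dpt} we need it in the form of \emph{Yao's principle}~\cite{Yao77}: $\R_p(g)\le q$ if, for every distribution on the domain of $g$, some algorithm that never makes more than $q$ queries computes $g$ with probability at least $p$ under that distribution.

\section{Proof of the Direct Product Theorem}

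\subsection{Proof of the Lower Bound}\label{sec:lower}

We use Lemmas~\ref{lem:product} and~\ref{lem:price}, which are proved in Sections~\ref{sec:product} and~\ref{sec:price}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:dpt}]
Let $q=\R_{\gamma^n}(f^n)$. Fix any $\mu$ with $C=\avgR^\mu_\gamma(f)>0$, and take $\lambda$ from Lemma~\ref{lem:price}. Some $q$-query algorithm succeeds with probability at least $\gamma^n$ on every input, and hence under $\mu^n$. By the two lemmas and the inequality $1+u\le e^u$,
\[
\gamma^n\le(1+2\lambda)^q\,(\gamma-\lambda C)^n\le\gamma^n\exp\big(2\lambda q-\lambda nC/\gamma\big).
\]
Hence $q\ge nC/(2\gamma)$. Now take the supremum over $\mu$.
\end{proof}

\subsection{Proof of the Upper Bound}

In this subsection $C=\avgR_\gamma(f)$, which is positive because $f$ is not constant. We first show how to come close to success probability $\gamma^n$.

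\begin{lemma}\label{lem:trunc}
For every $n\ge1$ and $0<\eta<\gamma$, we have $\R_{(\gamma-\eta)\gamma^{n-1}}(f^n)\le nC/\eta$.
\end{lemma}

\begin{proof}
Every distribution on $X$ has an algorithm with expected cost at most $C$ and success probability \emph{exactly} $\gamma$: if the success probability is larger, flip the answer with a suitable probability.

Fix a distribution on $X^n$, and solve the copies in order. Let $W_i$ be the event that the first $i$ outputs are correct, with $W_0$ the sure event. Let $Q_i$ be the number of queries to copy $i$. On copy $i$, use fresh coins to run the algorithm above for the distribution of $x^{(i)}$ conditioned on $W_{i-1}$ and on all queries, answers, and outputs so far. (If this condition has probability zero, guess.)

Given $W_{i-1}$ and any such history, stage $i$ succeeds with probability $\gamma$ and has expected cost at most $C$. So $\Pr[W_i]=\gamma^i$. Since $Q_i$ is part of the history at every later stage,
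\[
\E[Q_i\one_{W_n}]=\gamma^{n-i}\E[Q_i\one_{W_i}]\le\gamma^{n-i}\E[Q_i\one_{W_{i-1}}]\le\gamma^{n-1}C.
\]
Summing over $i$ and applying Markov's inequality gives
\[
\Pr\big[W_n\text{ and }Q_1+\cdots+Q_n>nC/\eta\big]\le\eta\gamma^{n-1}.
\]
If we abort just before exceeding $nC/\eta$ queries, we therefore still succeed with probability at least $\gamma^n-\eta\gamma^{n-1}$. Yao's principle completes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:dpt}]
A majority of three independent runs turns success probability $p$ into $g(p)=3p^2-2p^3$, and $0\le g'\le\frac32$ on $[0,1]$. Put
\[
\Delta=g(\gamma)-\gamma=\gamma(1-\gamma)(2\gamma-1).
\]
Then $\Delta\ge\delta/6$, because $\gamma>\frac12$ and $\max\{1-\gamma,2\gamma-1\}\ge\frac13$.

Apply Lemma~\ref{lem:trunc} with one copy and $\eta=\Delta/3$, and take the majority of three runs. This gives an algorithm $B$ for $f$ that makes at most $9C/\Delta$ queries and, on every input, succeeds with probability at least $g(\gamma-\Delta/3)\ge\gamma+\Delta/2$.

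Let $k=\lceil2/\Delta\rceil\le3/\Delta$. If $n\le k$, run $B$ independently on every copy. Otherwise, run it independently on the first $k$ copies. These are all correct with probability at least $\gamma^k(1+\Delta/2)^k\ge2\gamma^k$. Solve the other $n-k$ copies, with independent coins, by Lemma~\ref{lem:trunc} with $\eta=\gamma/2$. These are all correct with probability at least $\gamma^{n-k}/2$. In both cases the success probability is at least $\gamma^n$ on every input, and the number of queries is at most
\[
\frac{2nC}{\gamma}+k\cdot\frac{9C}{\Delta}\le\Big(\frac{2n}{\gamma}+\frac{27}{\Delta^2}\Big)C\le\Big(\frac{2n}{\gamma}+\frac{972}{\delta^2}\Big)C.\qedhere
\]
\end{proof}

\section{Proof of the Product Lemma}\label{sec:product}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
Write $V=V_\lambda$. Guessing shows that $V(\mu)\ge\frac12$ for every $\mu$. Another available strategy is to query a bit $x_j$ and, on seeing the answer $a$, continue optimally for $\mu|_{x_j=a}$. Its net success is at least $\E_aV(\mu|_{x_j=a})-\lambda$. Therefore
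\begin{equation}\label{eq:step}
\E_aV(\mu|_{x_j=a})\le V(\mu)+\lambda\le(1+2\lambda)\,V(\mu).
\end{equation}

By averaging, it suffices to prove the lemma for a deterministic tree. We use induction on the integer $q$, for all $\mu_1,\ldots,\mu_n$ at once. A tree that makes no query outputs a fixed string $z$. It succeeds with probability $\prod_i\Pr_{\mu_i}[f=z_i]\le\prod_iV(\mu_i)$, since answering $z_i$ at no cost is a strategy for $\mu_i$.

Otherwise, say that the root queries bit $j$ of copy $i$. Given the answer $a$, the copies remain independent, and only $\mu_i$ changes, to $\mu_i|_{x_j=a}$. By induction and~\eqref{eq:step}, the success probability is at most
\[
(1+2\lambda)^{q-1}\cdot\E_aV(\mu_i|_{x_j=a})\cdot\prod_{i'\ne i}V(\mu_{i'})\le(1+2\lambda)^q\prod_{i'=1}^nV(\mu_{i'}).\qedhere
\]
\end{proof}

\section{Proof of the Pricing Lemma}\label{sec:price}

\begin{proof}[Proof of Lemma~\ref{lem:price}]
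The function $c(s)=\avgR^\mu_s(f)$ is finite on $[0,1]$, and it is convex because algorithms can be mixed. So it has a supporting line at the interior point $\gamma$: for some real $t$,
\[
c(s)\ge C+t(s-\gamma)\qquad\text{for all }s\in[0,1].
\]
Since $c(\frac12)=0<C$ and $\gamma>\frac12$, the slope $t$ is positive. Put $\lambda=1/t$. An algorithm with success probability $s$ has expected cost at least $c(s)$, so its net success is at most $s-\lambda c(s)\le\gamma-\lambda C$.
\end{proof}

This completes the proof of Theorem~\ref{thm:dpt}.

\paragraph{Other scores.}
The lower bound is also stated in~\cite{BB25} for general scores. There a leaf earns $\phi(p)\in[\frac12,1]$, where $p$ is the conditional probability that $f=1$ and $\phi(0)=\phi(1)=1$. A leaf of a tree for $f^n$ earns the product of its $n$ scores. Sections~\ref{sec:lower}, \ref{sec:product}, and~\ref{sec:price} remain valid with expected score in place of success probability.

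\paragraph{Success-conditioned cost.}
Let $W$ be the event of success on all copies and let $Q$ be the number of queries. The induction in Section~\ref{sec:product} equally shows that $\E[\one_W(1+2\lambda)^{-Q}]\le\prod_iV_\lambda(\mu_i)$. By Jensen's inequality, the left side is at least $\Pr[W]\,e^{-2\lambda\E[Q\mid W]}$. The calculation in Section~\ref{sec:lower} then gives $\E[Q\mid W]\ge n\,\avgR^\mu_\gamma(f)/(2\gamma)$ whenever $\Pr[W]\ge\gamma^n$ under $\mu^n$. One copy can be solved with success probability at least $\gamma$ and success-conditioned cost at most $\avgR^\mu_\gamma(f)/\gamma$. So for $\frac12<\gamma<1$ we also recover the success-conditioned direct product theorem of~\cite{BB25}, with constant $\frac12$.

\section{Proof of the List-Decoding Direct Product Theorem}\label{sec:ld}

Set $\lambda=10/\R(f)$ and $y(x)=(-1)^{f(x)}$, and let $\beta(\mu)=\E_{x\sim\mu}y(x)$ be the bias of $\mu$. For a tree run on $x\sim\mu$, we write $L$ for the leaf reached, $|L|$ for its depth, and $\mu|_L$ for the conditional distribution of $x$.

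\subsection{A Hard Distribution}

\begin{lemma}\label{lem:hard}
There is a distribution $\mu$ under which every tree satisfies $\E[\beta(\mu|_L)^2]\le2\lambda\E|L|$.
\end{lemma}

\begin{proof}
Call a tree with leaf labels $h(L)\in[-1,1]$ a \emph{forecast}, and define its loss on $x$ to be $e^{-y(x)h(L)}+\lambda|L|$. It suffices to find $\mu$ under which every forecast has expected loss at least $1$. Indeed, if we label a leaf with its bias $b=\beta(\mu|_L)$, then
\[
\E[e^{-yb}\mid L]=\cosh b-b\sinh b\le1-b^2/2,
\]
and the lemma follows by averaging over $L$.

Suppose instead that every $\mu$ has a forecast with expected loss below $1$. Each forecast works for an open set of distributions, so by compactness finitely many forecasts suffice. The minimax theorem then gives a random forecast whose expected loss is at most $1-\varepsilon$ on every $x$, for some $\varepsilon>0$. Run it repeatedly with fresh coins. Let $S_t$ be the sum of the first $t$ labels and $Q_t$ the total cost of those runs. Stop at the first time $\tau$ with $|S_\tau|\ge\ln3$, and output the sign of $S_\tau$ as the guess for $y(x)$.

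Fix $x$, and put $Z_t=e^{-y(x)S_t}$ and $M_t=Z_t+\lambda Q_t/3$. Let $\bar q$ be the expected cost of one run on $x$. While $t<\tau$ we have $Z_t>\frac13$, so
\[
\E[M_{t+1}-M_t\mid\text{first $t$ runs}]\le-Z_t(\varepsilon+\lambda\bar q)+\lambda\bar q/3\le-\varepsilon/3.
\]
Since $M_0=1$ and $M_t\ge0$, it follows that $\tau$ is almost surely finite and $\E M_\tau\le1$. By Markov's inequality, $M_\tau<3$ with probability at least $\frac23$. In that event $Z_\tau<3$, so the output is correct, and $Q_\tau<9/\lambda$. Aborting just before we exceed $9/\lambda$ queries now shows that $\R(f)\le9/\lambda=\frac9{10}\R(f)$, a contradiction.
\end{proof}

\subsection{The Proof}

\begin{proof}[Proof of Theorem~\ref{thm:ld}]
For a distribution $\pi$ on $X$, define
\[
\psi(\pi)=\sqrt{1+\beta(\pi)^2}
\qquad\text{and}\qquad
U(\pi)=\max_{\text{trees}}\,\E\big[\psi(\pi|_L)-\lambda|L|\big].
\]
The tree with no queries gives $U(\pi)\ge\psi(\pi)\ge1$. Querying $x_j$ and then continuing optimally gives, as in~\eqref{eq:step},
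\begin{equation}\label{eq:step2}
\E_aU(\pi|_{x_j=a})\le U(\pi)+\lambda\le(1+\lambda)\,U(\pi).
\end{equation}

Let $p$ be the distribution of $f^n(x)$ under $\mu_1\times\cdots\times\mu_n$. Then $\sum_zp(z)^2=2^{-n}\prod_i\psi(\mu_i)^2$. By the Cauchy--Schwarz inequality, any fixed list of $2^{n-\ell}$ strings has $p$-mass at most
\[
2^{-\ell/2}\prod_i\psi(\mu_i)\le2^{-\ell/2}\prod_iU(\mu_i).
\]
Use this as the base case of the induction in Section~\ref{sec:product}, with~\eqref{eq:step2} in place of~\eqref{eq:step}. We find that every $q$-query algorithm for $\LD^n_\ell\circ f$ succeeds with probability at most $2^{-\ell/2}(1+\lambda)^q\prod_iU(\mu_i)$.

Finally, let every $\mu_i$ be the distribution $\mu$ of Lemma~\ref{lem:hard}. Since $\psi\le1+\beta^2/2$, that lemma gives $U(\mu)\le1$. Success probability $\gamma^\ell$ therefore requires $\gamma^\ell\le2^{-\ell/2}e^{\lambda q}$, which rearranges to $q\ge\frac1{20}\ln(2\gamma^2)\,\ell\,\R(f)$.
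\end{proof}

\end{document}
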